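\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\title{Vertex arrival times and the existence of\\ limiting degree distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which vertex arrival times give a preferential attachment graph a limiting degree distribution. In the $(\alpha,t)$-graphs of Bloem-Reddy and Orbanz, a limit exists if and only if the number of vertices is regularly varying and the fraction of steps that create a vertex converges. Convergence is then almost sure, and the limit is a generalized Yule--Simon law or one of its two degenerate cases. The proof rests on an approximation that holds for all arrival times and has error of optimal order. We also find how much of the degree distribution must converge for all of it to do so. The frequencies of any two degrees suffice. The frequency of a single degree $d$ suffices if and only if $d\le5$, whatever the value of $\alpha$.
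\end{abstract}

Under preferential attachment, the degree of a vertex depends mainly on its age. Bloem-Reddy and Orbanz \cite{BO} made this dependence explicit by treating the arrival times $T_1<T_2<\dots$ of the vertices as a parameter, alongside an offset $\alpha<1$ in the attachment probabilities. Their theorem on degree distributions \cite[Section 3.4]{BO} gives convergence in probability to a power law in two cases:
\begin{enumerate}
\item[(i)] $T_j/j^{1/\sigma}$ converges, and $\sigma\in(0,1)$ equals the offset $\alpha$.
\item[(ii)] $T_j/j$ converges, and the interarrival times have a common mean, finite variances and polynomially decaying covariances.
\end{enumerate}
Other sufficient conditions are known for closely related models. Alves, Ribeiro and Sanchis \cite{ARS} obtain almost sure limits, without offset, when vertices arrive independently with probabilities that are regularly varying and decrease to zero. Crimaldi, Ghiglietti, Hatem and Mahmoud \cite{CGHM} study urns with time-dependent innovation probabilities, which extend Simon's model \cite{Simon}, under regularity conditions on those probabilities. S\'enizergues \cite{Sen} proves $\ell^p$ convergence of degree sequences in trees whose cumulative fitness is linear up to a polynomially smaller error. Our aim is a condition that is both necessary and sufficient, for every $\alpha$ and every arrival sequence.

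Section \ref{sec:clock} introduces a deterministic clock and shows that the degree distribution of a graph on $K$ vertices is always within order $K^{-1/2}$ of an explicit mixture of negative binomial laws. The tool is the continuous-time embedding of Athreya and Karlin \cite{AK}, which was applied to preferential attachment in \cite{AGS,RTV}.

Section \ref{sec:degrees} contains the main result, Theorem \ref{thm:main}, which characterizes the arrival times for which a limit exists. Theorem \ref{thm:single} identifies the degrees whose frequencies force this. Such converses are Mercerian in the sense of \cite[Chapter 5]{BGT}; Barbour and Gnedin \cite{BG} prove related ones for the infinite occupancy scheme. We know of none for preferential attachment. The section ends by extending the power law up to the order of the maximum degree.

Section \ref{sec:examples} treats examples. For i.i.d.\ interarrival times, a proper almost sure limit exists exactly when the mean is finite. The characterization also carries over to the model of \cite{ARS}. Proofs are in the appendix.

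\section{Arrival times and the attachment clock}\label{sec:clock}

Fix $\alpha<1$ and an infinite sequence of integers $t=(1=t_1<t_2<\dots)$. Write
\[
\beta:=1-\alpha,\qquad a_i:=i-\alpha,\qquad K_n:=\#\{j: t_j\le n\},\qquad S_n:=n-\alpha K_n .
\]
With $b:=\min\{1,\beta\}$, we have $a_i\ge bi$, $S_n\ge bn$ and $S_n\ge\beta K_n$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{$(\alpha,t)$-graph} \cite{BO}. Labels $L_1,L_2,\dots$ are drawn in turn, and $D_j(n):=\#\{i\le n:L_i=j\}$. If $n+1=t_j$, or $n+1=j=1$, then $L_{n+1}=j$. Otherwise $L_{n+1}=j\le K_n$ with conditional probability $(D_j(n)-\alpha)/S_n$. The edges are $(L_1,L_2),(L_3,L_4),\dots$}}
\medskip

Time $n$ counts ends of edges, so $D_j(n)$ is the degree of vertex $j$. Let $p_d(n)$ and $\bar p_d(n)$ be the proportions of the $K_n$ vertices with degree equal to $d$ and greater than $d$. One step changes them by at most $1/K_n$, so it makes no difference whether limits are taken along even $n$ or all $n$. Results for random arrival times $T$ follow by conditioning on $T$.

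\subsection{Representation result}

Define the \textbf{attachment clock} by $\tau_1:=0$ and
\[
\tau_{n+1}-\tau_n:=\begin{cases}0&\text{if $n+1$ is an arrival time,}\\ \log(1+1/S_n)&\text{otherwise.}\end{cases}
\]
Put $s_j:=\tau_{t_j}$ and $\Lambda(x):=\#\{j:s_j\le x\}$. An arrival increases $S_n$ by $\beta$, and any other step multiplies it by $e^{\tau_{n+1}-\tau_n}$. Hence
\begin{equation}\label{eq:mass}
S_n=\beta\sum_{j\le K_n}e^{\tau_n-s_j}
\qquad\text{and}\qquad
e^{\tau_n}=\frac{S_n}{\beta}\prod_{j=2}^{K_n}\Bigl(1-\frac{\beta}{t_j-\alpha j}\Bigr).
\end{equation}

Let $Y$ be the birth process that starts at $1$ and jumps from $i$ to $i+1$ at rate $a_i$. Its law at time $x\ge 0$ is the shifted negative binomial
\[
f_d(x):=\PP[Y(x)=d]=\frac{\Gamma(d-\alpha)}{\Gamma(\beta)\Gamma(d)}\,e^{-\beta x}(1-e^{-x})^{d-1}.
\]
The time $H_d$ at which $Y$ first exceeds $d$ is a sum of independent exponential variables with rates $a_1,\dots,a_d$. Its distribution function $\bar f_d(x):=\PP[H_d\le x]$ has density $a_df_d$. This density is at most $\beta$, because one summand has rate $\beta$.

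\begin{proposition}\label{prop:embed}
An $(\alpha,t)$-graph can be constructed together with independent copies $Y_1,Y_2,\dots$ of $Y$ and random times $\theta_1\le\theta_2\le\dots$ such that
\[
D_j(n)=Y_j(\theta_n-\theta_{t_j})\qquad\text{for all }n\ge t_j .
\]
The oscillations $R_m:=\sup_{n,n'\ge m}|(\theta_n-\tau_n)-(\theta_{n'}-\tau_{n'})|$ satisfy
\begin{equation}\label{eq:R}
\PP\bigl[R_m>7b^{-2}\sqrt{u/m}\,\bigr]\le2e^{-u}\qquad\text{for }1\le u\le m .
\end{equation}
In particular, $R_m\to0$ almost surely.
\end{proposition}

\subsection{Degrees for arbitrary arrival times}

Replacing $\theta$ by $\tau$ suggests the deterministic approximations
\[
q_d(n):=\frac1{K_n}\sum_{j\le K_n}f_d(\tau_n-s_j),\qquad
\bar q_d(n):=\frac1{K_n}\sum_{j\le K_n}\bar f_d(\tau_n-s_j).
\]

\begin{theorem}\label{thm:approx}
There is a constant $C$, depending only on $\alpha$, such that for every $t$, every $n$ and every $u\ge1$,
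\begin{equation}\label{eq:dkw}
\PP\Bigl[\sup_{d\ge1}|\bar p_d(n)-\bar q_d(n)|>C\sqrt{u/K_n}\Bigr]\le5e^{-u}.
\end{equation}
Almost surely, $\sup_d|\bar p_d(n)-\bar q_d(n)|\le C\sqrt{(\log K_n)/K_n}$ for all large $n$.
\end{theorem}

The order $K_n^{-1/2}$ in \eqref{eq:dkw} is optimal, by Proposition \ref{prop:lower} below. For comparison, the deviation bound stated in \cite[Theorem 2]{ARS} concerns one degree $d$ at a time and grows linearly with $d$.

\section{Degree asymptotics}\label{sec:degrees}

\subsection{Regular arrival times}

Call $t$ \textbf{regular} if there are $\rho,\sigma\in[0,1]$ such that
\begin{equation}\label{eq:regular}
K_n/n\to\rho\qquad\text{and}\qquad K_{\lfloor rn\rfloor}/K_n\to r^\sigma\quad\text{for all }r\in(0,1).
\end{equation}
If $\rho>0$, the second condition holds automatically with $\sigma=1$. The \textbf{exponent} of a regular sequence is
\[
\gamma:=\sigma\,\frac{1-\alpha\rho}{1-\rho}\in[0,\infty].
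\]
Thus $\gamma=\sigma$ if $\rho=0$, and $\gamma=(\mu-\alpha)/(\mu-1)$ if $t_j/j\to\mu<\infty$. For $\operatorname{Re}z\ge0$, let
\[
P_d(z):=\frac z{a_d}\prod_{i=1}^d\frac{a_i}{a_i+z}
=z\,\frac{\Gamma(d-\alpha)\,\Gamma(1-\alpha+z)}{\Gamma(d+1-\alpha+z)\,\Gamma(1-\alpha)},
\]
and put $P_d(\infty):=\ind\{d=1\}$. For $0<\gamma<\infty$, the sequence $(P_d(\gamma))_{d\ge1}$ is the generalized Yule--Simon law of \cite{BO}, which decays as $d^{-1-\gamma}$.

\begin{theorem}\label{thm:main}
For every $\alpha<1$ and every $t$, the following are equivalent.
\begin{enumerate}
\item[(i)] $t$ is regular.
\item[(ii)] For every $d$, the sequence $p_d(n)$ converges almost surely.
\item[(iii)] For some $d\ge1$, the sequence $\EE[\bar p_d(n)]$ converges.
\end{enumerate}
If they hold, then $p_d(n)\to P_d(\gamma)$ almost surely for all $d$, where $\gamma$ is the exponent of $t$. If $\gamma>0$, the convergence holds in total variation. If $\gamma=0$, all mass escapes to infinity.
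\end{theorem}

Convergence in probability lies between (ii) and (iii), so it is equivalent to both. Compared with \cite{BO}, the theorem has no moment or covariance assumptions, does not tie $\sigma$ to $\alpha$, and allows slowly varying factors. It also shows that no other limit laws occur.

\begin{proposition}\label{prop:lower}
If $t$ is regular with $0<\gamma<\infty$, then $\liminf_n K_n\operatorname{Var}(p_1(n))>0$.
\end{proposition}

\subsection{Which degrees determine the limit}

By (iii), convergence of the proportion of leaves forces convergence of the whole distribution. For other degrees, the matter depends on the complex solutions of $P_d(z)=c$. Call $\gamma\in(0,\infty)$ \textbf{$d$-resonant} if $P_d(\gamma+i\omega)=P_d(\gamma)$ for some $\omega>0$, and let
\[
\mathcal E_d:=\{P_d(\gamma):\gamma\text{ is $d$-resonant}\}\subset(0,1).
\]

\begin{theorem}\label{thm:single}
Let $\alpha<1$.
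\begin{enumerate}
\item[(a)] If $\EE[p_d(n)]$ converges for two distinct values of $d$, then $t$ is regular.
\item[(b)] If $\EE[p_d(n)]\to c\notin\mathcal E_d$ for one value of $d$, then $t$ is regular.
\item[(c)] For every $c\in\mathcal E_d$, there is a non-regular $t$ for which $p_d(n)\to c$ almost surely.
\item[(d)] No exponent is $1$-resonant. For $d\ge2$, exactly $\lfloor(d-2)/4\rfloor$ exponents are $d$-resonant.
\end{enumerate}
Hence convergence of $p_d(n)$ implies convergence of the degree distribution, for all $t$, if and only if $d\le5$.
\end{theorem}

By (a), in the graphs of part (c) the frequency of degree $d$ converges and that of no other degree does.

\subsection{Large degrees}

The clock also gives the scale of individual degrees.

\begin{proposition}\label{prop:seq}
Suppose $\tau_n\to\infty$. Then $e^{-\tau_n}D_j(n)\to\xi_j\in(0,\infty)$ almost surely for each $j$. Let $1\le p<\infty$. If $\sum_je^{-ps_j}<\infty$, the convergence holds almost surely in $\ell^p$. Otherwise, $(\xi_j)\notin\ell^p$ almost surely.
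\end{proposition}

\begin{remark}
Suppose $t_j/j\to\mu\in(1,\infty)$, so that $1-1/\gamma=\beta/(\mu-\alpha)$. By \eqref{eq:mass}, $n^{-1/\gamma}e^{\tau_n}$ has a positive finite limit if and only if
\[
\sum_j\Bigl(\frac1{t_j-\alpha j}-\frac1{(\mu-\alpha)j}\Bigr)\quad\text{converges.}
\]
The normalization $n^{1/\gamma}$ in \cite[Section 3.2]{BO} therefore needs this further hypothesis. If $t_j=\lfloor\mu j+j/\log j\rfloor$ for large $j$, degrees grow as $n^{1/\gamma}(\log n)^{\beta/(\mu-\alpha)^2}$.
\end{remark}

\begin{theorem}\label{thm:tail}
Let $t$ be regular with $0<\gamma<\infty$. Almost surely, $e^{-\tau_n}\max_jD_j(n)$ has a positive finite limit, and
\[
\frac{\#\{j:D_j(n)>d\}}{\Lambda(\tau_n-\log d)}\longrightarrow\frac{\Gamma(1-\alpha+\gamma)}{\Gamma(1-\alpha)}
\qquad\text{as }\min\{d,\,e^{\tau_n}/d\}\to\infty .
\]
In particular, $\bar p_d(n)=d^{-\gamma+o(1)}$ in this range.
\end{theorem}

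The power law for the tail thus holds simultaneously at all large degrees of smaller order than the maximum.

\section{Examples}\label{sec:examples}

\subsection{Graphs with sub-linear arrivals}

Suppose $K_n/n^\sigma$ has an almost sure limit in $(0,\infty)$, with $\sigma\in(0,1)$. Then $p_d(n)\to P_d(\sigma)$, so the power law has exponent $1+\sigma$ for every $\alpha$. This covers the model of \cite{BFMT} that takes its arrival times from a Pitman--Yor process with discount $\sigma$ but has a separate offset. The choice $\alpha=\sigma$ gives the sub-linear limit of \cite{BO}.

\subsection{Graphs with stationary interarrival times}

Let $\Delta_j:=T_j-T_{j-1}$ for $j\ge2$. If this sequence is stationary with finite mean, the ergodic theorem gives $T_j/j\to\mu<\infty$ almost surely, where $\mu$ may be random. Theorem \ref{thm:main} applies with $\gamma=(\mu-\alpha)/(\mu-1)$. In the independent case, the moment condition is sharp.

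\begin{corollary}\label{cor:iid}
Let the $\Delta_j$ be i.i.d. The probability that $(p_d(n))_{d\ge1}$ converges to a probability distribution on $\mathbb N$ is one if $\EE[\Delta_2]<\infty$, and zero otherwise.
\end{corollary}

\subsection{Graphs with edge-steps}

The model of \cite{ARS} starts in round $1$ from a vertex with a loop. Each later round adds either a new vertex, joined to a degree-biased old one, or an edge whose two ends are independent and degree-biased. Condition on the rounds in which vertices appear, assumed infinite in number. Set $t_1=1$, and $t_j=2k$ if vertex $j\geq 2$ appears in round $k$.

\begin{proposition}\label{prop:edge}
The edge-step graph can be coupled to a $(0,t)$-graph so that, for each $d$, their proportions of vertices of degree $d$ differ by $o(1)$ almost surely. Hence Theorem \ref{thm:main} and Theorem \ref{thm:single}(a),(b) hold for it with $\alpha=0$.
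\end{proposition}

Suppose vertices appear independently with probabilities $w_k$, and $F(k):=\sum_{i\le k}w_i\to\infty$. Then $K_{2k}\sim F(k)$ almost surely. The degree frequencies therefore converge if and only if $F$ is regularly varying and $F(k)/k$ converges. The sequence $w_k$ itself need not be monotone or regularly varying.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:embed}}

Set $\theta_1=0$, and start $Y_j$ at time $\theta_{t_j}$. If $n+1$ is an arrival time, let $\theta_{n+1}=\theta_n$ and $L_{n+1}=K_n+1$. Otherwise, let $\theta_{n+1}$ be the next jump time of one of the $K_n$ running processes, and $L_{n+1}$ the index of that process. The jump rates are $D_j(n)-\alpha$, and their sum is the deterministic number $S_n$. By lack of memory, $(L_n)$ is an $(\alpha,t)$-graph, and the non-zero increments of $\theta$ have the form $E_n/S_n$ with i.i.d.\ standard exponential $E_n$.

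For $n\ge m$, the increment of $\theta-\tau$ between $m$ and $n$ is a martingale $\sum(E_k-1)/S_k$ plus a drift $\sum(1/S_k-\log(1+1/S_k))$. Both sums run over those $k\in[m,n)$ for which $k+1$ is not an arrival time. Since $\sum_{k\ge m}S_k^{-2}\le2/(b^2m)$, the drift lies in $[0,1/(b^2m)]$.

Take $\lambda=b\sqrt{um}/2$, so that $\lambda\le S_k/2$ for $k\ge m$. As $\EE e^{x(E_k-1)}\le e^{x^2}$ for $|x|\le1/2$, the moment generating function of the martingale at $\pm\lambda$ is at most $e^{u/2}$. By Doob's inequality, its absolute value ever exceeds $3u/(2\lambda)=3b^{-1}\sqrt{u/m}$ with probability at most $2e^{-u}$. This proves \eqref{eq:R}. Since $R_m$ is non-increasing, it tends to zero almost surely. \qed

\subsection{Proof of Theorem \ref{thm:approx}}

We use a standard form of the Dvoretzky--Kiefer--Wolfowitz inequality.

\begin{lemma}\label{lem:dkw}
Let $I_1,\dots,I_k$ be independent random $\{0,1\}$-valued functions on $\mathbb N$ or $\mathbb R$, right-continuous, and either all non-decreasing or all non-increasing. Then
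\[
\PP\Bigl[\sup_v\Bigl|\sum_j\bigl(I_j(v)-\EE I_j(v)\bigr)\Bigr|>4\sqrt k+\sqrt{uk}\Bigr]\le e^{-2u}.
\]
\end{lemma}
\begin{proof}
By symmetrization, the mean of the supremum is at most $2\EE\sup_v|\sum_j\epsilon_jI_j(v)|$, for independent random signs $\epsilon_j$. The sets $\{j:I_j(v)=1\}$ are nested. Given the $I_j$, the last supremum is therefore at most the maximal modulus of a $k$-step simple random walk, whose mean is at most $2\sqrt k$. Now apply the bounded differences inequality.
\end{proof}

Fix $k$ and $u\ge1$. Let $2^I\le k<2^{I+1}$, and put $u_i:=u+I-i$ for $0\le i\le I$. Call $i$ good if $u_i\le2^i$. Let $J$ be the set of $j\le k$ that lie in $[2^i,2^{i+1})$ for a good $i$, and for such $j$ put $\varepsilon_j:=7b^{-2}\sqrt{u_i/2^i}$. Since $\sqrt{u_i/2^i}>1$ when $i$ is not good,
\begin{equation}\label{eq:budget}
k-|J|+\sum_{j\in J}\varepsilon_j\le7b^{-2}\sum_{i\le I}\sqrt{2^iu_i}\le C\sqrt{uk}.
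\end{equation}
Here and in the rest of this proof, $C$ denotes constants depending only on $\alpha$. Since $t_j\ge j$, \eqref{eq:R} shows that the event $\Omega:=\{R_{t_j}\le\varepsilon_j\text{ for all }j\in J\}$ has probability at least $1-4e^{-u}$.

Let $H_{j,d}$ be the time at which $Y_j$ first exceeds $d$, and define
\[
X_d^\pm(x):=\sum_{j\in J}\ind\{H_{j,d}\le x-s_j\pm\varepsilon_j\}.
\]
For $n\ge t_j$, we have $D_j(n)>d$ if and only if $H_{j,d}\le\theta_n-\theta_{t_j}$. So on $\Omega$, for all $d$ and all $n$ with $K_n=k$,
\begin{equation}\label{eq:sandwich}
X_d^-(\tau_n)\le k\,\bar p_d(n)\le X_d^+(\tau_n)+k-|J|.
\end{equation}
As $\bar f_d$ is $\beta$-Lipschitz, \eqref{eq:budget} gives $|\EE X_d^\pm(\tau_n)-k\bar q_d(n)|\le C\sqrt{uk}$. The summands of $X^\pm_d(x)$ are independent, and monotone in each of $d$ and $x$. Lemma \ref{lem:dkw}, applied in the variable $d$, now yields \eqref{eq:dkw}.

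For the almost sure bound, take $u=4\log k$ and $d_0=k^5$, and let $X$ be either of $X^\pm$. By Lemma \ref{lem:dkw} in the variable $x$, with probability at least $1-k^{-3}$,
\begin{equation}\label{eq:unif}
\sup_x|X_d(x)-\EE X_d(x)|\le C\sqrt{k\log k}\qquad\text{for all }d\le d_0 .
\end{equation}
For $d>d_0$, put $\delta_d:=\EE[H_d-H_{d_0}]$. Kolmogorov's inequality gives
\[
\PP\Bigl[\sup_{d>d_0}|H_{j,d}-H_{j,d_0}-\delta_d|>k^{-1/2}\Bigr]\le k\sum_{i>d_0}a_i^{-2}\le Ck^{-4}.
\]
Outside an event of probability $Ck^{-3}$, therefore, $X_d(x)$ lies between the two values $X_{d_0}(x-\delta_d\pm k^{-1/2})$ for all $x$ and all $d>d_0$. The same estimate shows that $\EE X_d(x)$ is within $C\sqrt k$ of the expectations of those two values. So \eqref{eq:unif} extends to all $d$. The exceptional probabilities are summable in $k$, and the claim follows from \eqref{eq:sandwich} and the Borel--Cantelli lemma. \qed

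\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

By Theorem \ref{thm:approx}, both $\bar p_d(n)$ and its mean differ from $\bar q_d(n)$ by $o(1)$, almost surely. It is therefore enough to study $\bar q_d(n)$. Let $J_n$ be uniform on $\{1,\dots,K_n\}$ and independent of $Y$, and let $A_n:=\tau_n-s_{J_n}$. Then $\bar q_d(n)=\PP[H_d\le A_n]$.

\paragraph{Sufficiency.}
Suppose $K_n/n\to\rho$. Then $S_n\sim(1-\alpha\rho)n$, and the steps without an arrival have asymptotic density $1-\rho$. Hence, locally uniformly in $r\in(0,1]$,
\begin{equation}\label{eq:kappa}
\tau_n-\tau_{\lfloor rn\rfloor}\to\kappa\log(1/r),\qquad\kappa:=\frac{1-\rho}{1-\alpha\rho}.
\end{equation}
If $t$ is regular, then also $\PP[t_{J_n}\le rn]\to r^\sigma$. So $A_n$ converges in distribution to an exponential variable of rate $\sigma/\kappa=\gamma$, read as $\infty$ if $\gamma=0$ and as $0$ if $\gamma=\infty$. It follows that
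\[
\bar q_d(n)\to\prod_{i\le d}\frac{a_i}{a_i+\gamma}.
\]
Taking differences gives $p_d(n)\to P_d(\gamma)$. For $\gamma>0$ the limits sum to one, and Scheff\'e's lemma gives convergence in total variation. Thus (i) implies (ii), and (ii) implies (iii) by bounded convergence.

\medskip
The converse needs two lemmas. When $\tau_n\to\infty$, consider for $\gamma\in[0,\infty]$ the condition
\begin{equation}\label{eq:C}
\Lambda(x-h)/\Lambda(x)\to e^{-\gamma h}\quad\text{as }x\to\infty,\text{ for all }h>0 .
\end{equation}

\begin{lemma}\label{lem:clock}
If $\tau_n$ is bounded, then $t$ is regular with exponent $\infty$. If $\tau_n\to\infty$ and \eqref{eq:C} holds, then $t$ is regular with exponent $\gamma$.
\end{lemma}
\begin{proof}
By \eqref{eq:mass}, $n/K_n=\alpha+\beta\,\EE e^{A_n}$. If $\tau_n$ is bounded, then $A_n$ is bounded and tends to zero in probability, so $n/K_n\to1$.

Now assume \eqref{eq:C}. For all $h,\varepsilon>0$,
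\[
\PP[A_n\ge h]=\Lambda(\tau_n-h)/K_n\qquad\text{and}\qquad\Lambda(\tau_n-\varepsilon)\le K_n\le\Lambda(\tau_n).
\]
Hence $\PP[A_n\ge h]\to e^{-\gamma h}$.

Suppose $\gamma>1$, and pick $\gamma'\in(1,\gamma)$. Iterating \eqref{eq:C} gives $\Lambda(x-h)\le Ce^{-\gamma'h}\Lambda(x)$ for all $x,h\ge0$. So $\PP[A_n\ge h+1]\le Ce^{-\gamma'h}$, and $e^{A_n}$ is uniformly integrable. Then $n/K_n\to\alpha+\beta\gamma/(\gamma-1)$, read as $1$ if $\gamma=\infty$. This is regularity with exponent $\gamma$.

Suppose $\gamma\le1$. Fatou's lemma gives $n/K_n\to\infty$, so \eqref{eq:kappa} holds with $\kappa=1$. Since $K_n\sim\Lambda(\tau_n)$, condition \eqref{eq:C} gives $K_{\lfloor rn\rfloor}/K_n\to r^\gamma$.
\end{proof}

The second lemma is a version of Perron's theorem on perturbed linear systems; see \cite[Chapter IV]{Cop}. We include a proof.

\begin{lemma}\label{lem:perron}
Let $V:(0,\infty)\to\mathbb R^d\setminus\{0\}$ be locally Lipschitz, with $V'=AV+o(|V|)$ as $x\to\infty$ for a constant matrix $A$. Then
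\begin{equation}\label{eq:flow}
V(x+h)=e^{hA}V(x)+o(|V(x)|),\qquad\text{locally uniformly in }h\in\mathbb R .
\end{equation}
There is a real $\lambda$ such that every limit point of $(V(k)/|V(k)|)_{k\in\mathbb N}$ lies in the sum of the generalized eigenspaces of $A$ whose eigenvalues have real part $\lambda$.
\end{lemma}
\begin{proof}
Gronwall's inequality gives \eqref{eq:flow}. Take a gap between two consecutive real parts of eigenvalues, and split $V=V_++V_-$ into its spectral components above and below the gap. In suitable norms, $e^A$ multiplies the length of upper components by at least $c_+$ and that of lower components by at most $c_-$, where $c_+>c_->0$. By \eqref{eq:flow}, $w_k:=|V_+(k)|/(|V_+(k)|+|V_-(k)|)$ satisfies
\[
w_{k+1}\ge\psi(w_k)-o(1),\qquad\psi(w):=\frac{c_+w}{c_+w+c_-(1-w)} .
\]
The map $\psi$ is continuous and increasing, with $\psi(w)>w$ on $(0,1)$. So for each $\varepsilon\in(0,1/2)$, if $w_k\ge\varepsilon$ at a large enough $k$, the sequence climbs to $[1-\varepsilon,1]$ and stays there. Hence $w_k\to0$ or $w_k\to1$. Let $\lambda$ be the real part just below the lowest gap at which $w_k\to0$, or the largest real part if there is no such gap. The components above and below $\lambda$ are then both negligible.
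\end{proof}

\paragraph{A linear system.}
By Lemma \ref{lem:clock}, we may assume $\tau_n\to\infty$. Put $M_0:=\Lambda$ and $M_i(x):=\sum_j\bar f_i(x-s_j)$ for $i\ge1$. These functions are non-decreasing and positive on $(0,\infty)$. For $i\ge1$, $M_i$ is locally Lipschitz and
\[
M_i'=a_i(M_{i-1}-M_i)\qquad\text{almost everywhere.}
\]
If $\tau_n\le x<\tau_{n+1}$, then $\Lambda(x)=K_n$ and $|M_i(x)/M_0(x)-\bar q_i(n)|\le\beta(\tau_{n+1}-\tau_n)\to0$.

We treat two cases together; the second is needed for Theorem \ref{thm:single}. Let $c>0$ and $V:=(M_1,\dots,M_d)$.
\begin{itemize}
\item[(T)] If $\bar q_d(n)\to c$, put $\ell(V):=M_d/c$ and $\chi(z):=c\prod_{i\le d}(1+z/a_i)-1$.
\item[(P)] If $q_d(n)\to c$ and $d\ge2$, put $\ell(V):=(M_{d-1}-M_d)/c$ and $\chi(z):=c\prod_{i\le d}(1+z/a_i)-z/a_d$.
\end{itemize}
In both cases $M_0\sim\ell(V)$. So Lemma \ref{lem:perron} applies, with $A$ the matrix of the system
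\[
U_i'=a_i(U_{i-1}-U_i)\quad(1\le i\le d),\qquad U_0:=\ell(U).
\]
Let $v$ be a limit point of $V(k)/|V(k)|$, and put $U(h):=e^{hA}v$ and $y:=U_d$. By \eqref{eq:flow}, each $U_i(h)$, $0\le i\le d$, is the limit of $M_i(k+h)/|V(k)|$ along a subsequence. Hence $y$ is non-negative and non-decreasing on $\mathbb R$. Writing $\partial$ for the derivative, we have $U_{i-1}=(1+\partial/a_i)U_i$. So $y$ determines $v$, is not identically zero, and satisfies $\chi(\partial)y=0$. Therefore
\begin{equation}\label{eq:y}
y(h)=e^{\lambda h}\sum_\omega Q_\omega(h)e^{i\omega h},
\end{equation}
a finite sum over real $\omega$ with polynomials $Q_\omega$. If $Q_\omega\ne0$, then $\lambda+i\omega$ is a root of $\chi$ of multiplicity greater than $\deg Q_\omega$. Monotonicity of $y$ forces $\lambda\ge0$.

Moreover, $Q_0\ne0$. Otherwise the coefficient of the highest power of $h$ in \eqref{eq:y} would be a non-zero real trigonometric polynomial with mean zero. Such a polynomial has negative lower limit as $h\to\infty$, which contradicts $y\ge0$. Thus $\chi(\lambda)=0$.

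\medskip
\noindent\emph{Claim. If $Q_\omega=0$ for all $\omega\ne0$ and all limit points $v$, then \eqref{eq:C} holds with $\gamma=\lambda$.}

The polynomial $\chi$ is linear or has $\chi''>0$ on $[0,\infty)$, so $\deg Q_0\le1$. As $Q_0\ge0$ on $\mathbb R$, it is a positive constant. The unit vector $v$ is then uniquely determined, with $Av=\lambda v$ and $\ell(v)>0$. By \eqref{eq:flow}, $\Lambda(k+h)/|V(k)|\to e^{\lambda h}\ell(v)$ locally uniformly in $h$. This proves the claim.

\paragraph{Necessity.}
Assume (iii), so that $\bar q_d(n)\to c$ for some $d$. If $c=0$, the bound $M_d(x)\ge\bar f_d(h)\Lambda(x-h)$ gives \eqref{eq:C} with $\gamma=\infty$. If $c>0$, we are in case (T). The modulus of $\prod_{i\le d}(1+(\lambda+i\omega)/a_i)$ is strictly increasing in $|\omega|$, so $\lambda$ is the only root of $\chi$ with real part $\lambda$. The claim gives \eqref{eq:C}. In either case, $t$ is regular by Lemma \ref{lem:clock}. \qed

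\medskip
Combining the two directions with Lemma \ref{lem:clock} also shows:
\begin{equation}\label{eq:back}
\text{if $t$ is regular with exponent $\gamma$ and $\tau_n\to\infty$, then \eqref{eq:C} holds.}
\end{equation}

\subsection{Proof of Proposition \ref{prop:lower}}

Let $v_m$ be the variance of the number of leaves at time $m$. It does not change at an arrival. At any other step, one leaf is lost with conditional probability $\pi_m:=(\beta K_m/S_m)\,p_1(m)\le p_1(m)$. So
\[
v_{m+1}=(1-\beta/S_m)^2v_m+\EE[\pi_m(1-\pi_m)].
\]
Since $p_1(m)\to P_1(\gamma)\in(0,1)$, the last term is at least $c_1K_m/S_m$ for some $c_1>0$ and all large $m$. Iterate from $m=\lfloor n/2\rfloor$ to $n$. The product of the factors $(1-\beta/S_m)^2$ is bounded below, so $v_n\ge c_2K_{\lfloor n/2\rfloor}(\tau_n-\tau_{\lfloor n/2\rfloor})$ with $c_2>0$. Now use \eqref{eq:regular} and \eqref{eq:kappa}, where $\kappa>0$. \qed

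\subsection{Proof of Theorem \ref{thm:single}}

In (a) and (b), we may assume $\tau_n\to\infty$ and use the notation of Section \ref{sec:proofmain}.

\paragraph{Part (b).}
The case $d=1$ is contained in Theorem \ref{thm:main}, so let $d\ge2$. If $c>0$, we are in case (P), where the roots of $\chi$ with $\operatorname{Re}z\ge0$ are the solutions of $P_d(z)=c$. In particular $P_d(\lambda)=c$, and so $\lambda>0$. Since $c\notin\mathcal E_d$, no other root has real part $\lambda$. The claim and Lemma \ref{lem:clock} show that $t$ is regular.

Let $c=0$. As $f_d$ is continuous and positive on $(0,\infty)$,
\begin{equation}\label{eq:zero}
\Lambda(x-h)-\Lambda(x-h')=o(\Lambda(x))\qquad\text{for }0<h<h' .
\end{equation}
For $w_k:=\Lambda(k-1)/\Lambda(k)$, this gives $(1-w_k)w_{k+1}\to0$. So for each $\varepsilon\in(0,1/2)$ and all large $k$, $w_k\le1-\varepsilon$ implies $w_{k+1}\le\varepsilon$. Hence $w_k\to1$ or $w_k\to0$. In the first case, \eqref{eq:C} holds with $\gamma=0$. In the second, $\Lambda(x-2)=o(\Lambda(x))$, and \eqref{eq:zero} gives \eqref{eq:C} with $\gamma=\infty$.

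\paragraph{Part (a).}
Let $q_d(n)\to c$ and $q_{d'}(n)\to c'$, with $d<d'$. By Theorem \ref{thm:main} and (b), we may assume $d\ge2$ and $c,c'>0$. Apply case (P) with $d'$ and $c'$. The limit $U$ also satisfies $cU_0=U_{d-1}-U_d=U_d'/a_d$. So $y=U_{d'}$ is annihilated by
\[
c\prod_{i\le d'}(1+\partial/a_i)-\frac{\partial}{a_d}\prod_{d<i\le d'}(1+\partial/a_i).
\]
Every $z=\lambda+i\omega$ with $Q_\omega\ne0$, including $z=\lambda$, thus solves both $P_d(z)=c$ and $P_{d'}(z)=c'$. But the modulus of
\[
\frac{P_{d'}(z)}{P_d(z)}=\frac{a_d}{a_{d'}}\prod_{d<i\le d'}\frac{a_i}{a_i+z}
\]
is strictly decreasing in $|\omega|$. Hence only $\omega=0$ occurs, and the claim applies.

\paragraph{Part (c).}
Let $P_d(\gamma+i\omega)=P_d(\gamma)=c$ with $\gamma,\omega>0$. Then $d\ge2$, because $P_1(z)=z/(z+\beta)$ is injective. Choose $0<\varepsilon<\min\{1/2,\gamma/(\gamma+\omega)\}$. The function
\[
\Lambda_*(x):=2e^{\gamma x}(1+\varepsilon\cos\omega x)
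\]
is increasing, with $\Lambda_*(0)>1$. Define $t$ recursively by making $n+1$ an arrival time if and only if $K_n+1\le\Lambda_*(\tau_n)$. Then $K_n\le\Lambda_*(\tau_n)$ for all $n$.

If $\tau_n$ were bounded, arrivals would eventually stop, and $\tau_n$ would grow like $\log n$. So $\tau_n\to\infty$. If $\tau_n\le x<\tau_{n+1}$, then $n+1$ is not an arrival time, and
\[
\Lambda_*(\tau_n)-1<K_n=\Lambda(x)\le\Lambda_*(\tau_n).
\]
Hence there are infinitely many arrivals, and $\Lambda(x)\sim\Lambda_*(x)$. The bounds $\Lambda(\tau_n-\delta)\le K_n\le\Lambda(\tau_n)$, valid for all $\delta>0$, give $K_n\sim\Lambda_*(\tau_n)$.

Since $f_d(0)=0$ and $a_df_d$ is the density of $H_d$, we have $\int_0^\infty f_d'(h)e^{-zh}\,dh=P_d(z)$ for $\operatorname{Re}z>0$. As $f_d'$ is integrable, dominated convergence gives, with $x=\tau_n$,
\begin{align*}
K_nq_d(n)&=\int_0^\infty f_d'(h)\Lambda(x-h)\,dh\\
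&=2\operatorname{Re}\bigl[P_d(\gamma)e^{\gamma x}+\varepsilon P_d(\gamma+i\omega)e^{(\gamma+i\omega)x}\bigr]+o(e^{\gamma x})
=(c+o(1))\Lambda_*(x).
\end{align*}
So $p_d(n)\to c$ almost surely. On the other hand, $\Lambda(x-\pi/\omega)/\Lambda(x)$ does not converge. By \eqref{eq:back}, $t$ is not regular.

\paragraph{Part (d).}
The case $d=1$ was settled above. Let $d\ge2$ and $z=\gamma+i\omega$, with $\gamma,\omega>0$. The equation $|P_d(z)|=P_d(\gamma)$ reads
\begin{equation}\label{eq:mod}
1+\frac{\omega^2}{\gamma^2}=\prod_{j=1}^d\Bigl(1+\frac{\omega^2}{(a_j+\gamma)^2}\Bigr),
\qquad\text{that is,}\qquad
\gamma^{-2}=\sum_{k=1}^de_k\,\omega^{2(k-1)},
\end{equation}
where $e_k$ is the $k$th elementary symmetric function of the numbers $(a_j+\gamma)^{-2}$. A solution $\omega>0$ exists if and only if $\gamma^2e_1<1$. Since $\gamma^2e_1$ increases strictly from $0$ to $d$, this means $\gamma\in(0,\gamma_0)$ for some finite $\gamma_0$. The solution $\omega(\gamma)$ is unique and smooth. It tends to $\infty$ as $\gamma\downarrow0$, and to $0$ as $\gamma\uparrow\gamma_0$.

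Along this curve, let $\varphi:=\arg z$, $\varphi_j:=\arg(a_j+z)$ and $\Theta(\gamma):=\sum_j\varphi_j-\varphi$. Then $\gamma$ is $d$-resonant if and only if $\Theta(\gamma)\in2\pi\mathbb Z$. Also
\[
\Theta(0+)=(d-1)\pi/2\qquad\text{and}\qquad\Theta(\gamma_0-)=0 .
\]
The interval $(0,(d-1)\pi/2)$ contains exactly $\lfloor(d-2)/4\rfloor$ multiples of $2\pi$. It remains to show that $\Theta$ is strictly decreasing.

Let $g(z):=\log z-\sum_j\log(a_j+z)$, and write $g'(z)=g_1+ig_2$. Direct calculation gives
\begin{gather*}
\omega g_2=\sum_j\sin^2\varphi_j-\sin^2\varphi,\qquad
\omega g_1=\sin\varphi\cos\varphi-\sum_j\sin\varphi_j\cos\varphi_j,\\
\omega\bigl(g'(\gamma)-g_1\bigr)=\sin^2\varphi\tan\varphi-\sum_j\sin^2\varphi_j\tan\varphi_j .
\end{gather*}
Put $x:=-\log\cos\varphi$ and $x_j:=-\log\cos\varphi_j>0$. Then \eqref{eq:mod} says that $x=\sum_jx_j$. In terms of $x$,
\[
\sin^2\varphi=1-e^{-2x},\quad
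\sin\varphi\cos\varphi=e^{-x}\sqrt{1-e^{-2x}},\quad
\sin^2\varphi\tan\varphi=2\sinh(x)\sqrt{1-e^{-2x}} .
\]
After division by $x$, the first two functions are strictly decreasing and the third is strictly increasing. So the first two are strictly subadditive and the third is strictly superadditive. Hence $g_2>0$, $g_1<0$ and $g_1<g'(\gamma)$.

Differentiating $\operatorname{Re}g(z)=g(\gamma)$ along the curve gives $\omega'=(g_1-g'(\gamma))/g_2$. Since $\Theta=-\operatorname{Im}g(z)$,
\[
-\Theta'=g_2+g_1\omega'=g_2+\frac{g_1\,(g_1-g'(\gamma))}{g_2}>0 .\qquad\qed
\]

\subsection{Proofs of Proposition \ref{prop:seq} and Theorem \ref{thm:tail}}

The process $e^{-x}(Y(x)-\alpha)$ is a martingale. By the formula for $f_d$, it is bounded in every $L^p$, and its limit $W$ has law $\mathrm{Gamma}(\beta,1)$. By Doob's inequality, $W^*:=\sup_xe^{-x}Y(x)$ has all moments. Let $W_j$ and $W_j^*$ be the corresponding variables for $Y_j$.

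\begin{proof}[Proof of Proposition \ref{prop:seq}]
By Proposition \ref{prop:embed}, $Z_n:=\theta_n-\tau_n$ has a finite limit $Z_\infty$. Hence
\[
e^{-\tau_n}D_j(n)\to\xi_j:=e^{Z_\infty-Z_{t_j}}e^{-s_j}W_j
\qquad\text{and}\qquad
e^{-\tau_n}D_j(n)\le e^{R_1}e^{-s_j}W_j^* .
\]
If $\sum_je^{-ps_j}<\infty$, the upper bounds form an element of $\ell^p$ almost surely, and dominated convergence applies. Otherwise $\sum_je^{-ps_j}W_j^p=\infty$ almost surely, by the three-series theorem, and $\xi_j\ge e^{-R_1}e^{-s_j}W_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
By \eqref{eq:kappa}, $\tau_n\to\infty$, so \eqref{eq:C} holds by \eqref{eq:back}. In particular, $\Lambda(x)=e^{(\gamma+o(1))x}$ and $\Lambda(x+h)\le Ce^{(\gamma+1)h}\Lambda(x)$ for $x,h\ge0$. Proposition \ref{prop:seq} with $p=\gamma+1$ gives the statement about the maximum.

Let $\eta,\eta_1,\eta_2,\dots$ be i.i.d.\ and finite, with $\EE e^{-(\gamma+1)\eta}<\infty$. We first show that, almost surely,
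\begin{equation}\label{eq:slln}
N(x):=\#\{j:s_j+\eta_j\le x\}\sim\Lambda(x)\,\EE e^{-\gamma\eta}.
\end{equation}
The mean $\EE N(x)=\EE\Lambda(x-\eta)$ has these asymptotics by dominated convergence. The variance is at most the mean, which grows exponentially. Chebyshev's inequality and the Borel--Cantelli lemma give \eqref{eq:slln} along $x\in\delta\mathbb N$, for each $\delta>0$. Monotonicity and \eqref{eq:C} extend it to all $x$.

Fix $d_0$. Let $\eta_j^+$ and $\eta_j^-$ be the supremum and infimum of $H_{j,d}-\log d$ over $d\ge d_0$, and let $N^\pm$ be the corresponding counts. We have $H_{j,d}-\log d\to-\log W_j$ and $e^{-\eta^\pm_j}\le W_j^*$. So \eqref{eq:slln} applies to both counts, and as $d_0\to\infty$,
\[
\EE e^{-\gamma\eta_1^\pm}\to\EE W^\gamma=\Gamma(\beta+\gamma)/\Gamma(\beta).
\]
Given $\varepsilon>0$, choose a random $j_0$ with $R_{j_0}\le\varepsilon$. For all $d\ge d_0$ and all $n$, with $x=\tau_n-\log d$,
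\[
N^+(x-\varepsilon)-j_0\le\#\{j:D_j(n)>d\}\le N^-(x+\varepsilon)+j_0 .
\]
For the lower bound, note that a vertex counted by $N^+(x-\varepsilon)$ has $s_j<\tau_n$, and so has arrived by time $n$. Divide by $\Lambda(x)$ and let $x\to\infty$. Then let $\varepsilon\to0$ and $d_0\to\infty$. The last assertion of the theorem follows from \eqref{eq:C} and $K_n\sim\Lambda(\tau_n)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:examples}}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
The case of finite mean was treated in the text. For non-negative i.i.d.\ variables with infinite mean, Kesten \cite{Kes} proved that $\limsup_j\Delta_{j+1}/(\Delta_2+\dots+\Delta_j)=\infty$ almost surely. So $T_{j+1}>3T_j$ infinitely often. For such $j$ and $n=T_{j+1}-1$, we have $K_{\lfloor n/2\rfloor}=K_n$. Hence $T$ is not regular with $\sigma>0$. By Theorems \ref{thm:approx} and \ref{thm:main}, almost surely the frequencies either fail to converge or all tend to zero.
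\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
In a $(0,t)$-graph, each end $m$ that is not an arrival copies the label of an end $\iota(m)$ drawn uniformly from $\{1,\dots,m-1\}$. The edge-step graph has the same description, except that for even $m\ge4$ the pointer $\iota'(m)$ is uniform on $\{1,\dots,m-2\}$. Call an even $m\ge4$ \emph{exceptional} if $\iota(m)=m-1$. Draw $\iota'(m)$ afresh at exceptional $m$, and set $\iota'(m)=\iota(m)$ elsewhere.

Delete the pointers at exceptional ends. Let $C_j(m)$ be the set of ends up to $m$ that are still connected to $t_j$. Fix $d$, and call an end \emph{light} at time $m$ if it lies in a set $C_j(m)$ with at most $d$ elements. At most $dK_m$ ends are light. Call an exceptional $m$ \emph{bad} if $\iota(m)$ or $\iota'(m)$ is light at time $m-1$.

In both graphs, vertex $j$ has degree at least $|C_j(n)|$ at time $n$. Equality holds unless some exceptional $m\le n$ points into $C_j(n)$. So if the degree of $j$ exceeds $d$ in exactly one of the graphs, a bad $m\le n$ points into $C_j(n)$. The number of such $j$ is therefore at most twice the number of bad $m\le n$.

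An end $m$ is exceptional with probability at most $1/(m-1)$, independently of the past. The end $m-1$ is odd, hence not an arrival, and it can be light only if $\iota(m-1)$ was light at time $m-2$. Thus $m$ is bad with probability at most $2dK_m/(m-2)^2$. The expected number of bad $m<t_{k+1}$ is then at most $Cd\sum_{j\le k}1/t_j\le Cd(1+\log k)$. By Markov's inequality and the Borel--Cantelli lemma along $k=2^i$, the number of bad $m\le n$ is $o(K_n)$ almost surely.
\end{proof}

\end{document}
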